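\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{crit}{Criterion}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\title{Essential self-adjointness on metrically complete graphs:\\
a proof by the exit distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{\textbf{Keywords:} weighted graph; Schr\"odinger operator;
essential self-adjointness; metric completeness.}
\footnotetext{\textbf{Math Subject Classification:} 47B25, 05C63, 05C12.}}

\begin{abstract}
We give a short proof of Torki-Hamza's theorem: on a metrically complete
graph of bounded degree, the weighted Laplacian and all Schr\"odinger
operators bounded from below are essentially self-adjoint. The only
construction is the distance to the complement of an arbitrary finite set.
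It replaces both the cut-off functions and the separate Hopf--Rinow theorem
of the earlier proofs.
\end{abstract}

\section{Introduction}

This note concerns the main result of Torki-Hamza \cite[Theorems 6.1 and
6.2]{TH}, restated below as Theorems \ref{schr} and \ref{lap}. It is the graph
version of classical theorems that go back to Gaffney \cite{Ga} for the
Laplacian, and to Povzner and Wienholtz for Schr\"odinger operators (see
\cite{Sh} and the history in \cite{KMN}).

Several proofs are known. The one in \cite{TH} multiplies a square summable
solution by a cut-off function supported in a ball, and estimates the error
on an annulus. It takes for granted that the balls of a complete graph are
finite. Milatovic \cite{Mi}, who added magnetic fields, derived this fact from
the theory of length spaces. Huang, Keller, Masamune and Wojciechowski
\cite{HKMW} proved a combinatorial Hopf--Rinow theorem (see also \cite{KM}),
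and treated the Laplacian for intrinsic metrics using cut-off functions of
small slope. Semibounded Schr\"odinger operators without a degree bound are
covered by G\"uneysu, Keller and Schmidt \cite[Theorem 2.16]{GKS}, by Schmidt
\cite[Section 5]{Sc} and, through metric graphs, by Kostenko, Malamud and
Nicolussi \cite{KMN}.

The shortest of these arguments share one plan. A Hopf--Rinow theorem shows
that balls are finite. Cut-off functions tending to $1$ are then built on the
balls. Finally a summation by parts leaves an error term, which is shown to
tend to $0$.

We keep the summation by parts and replace the rest by one function, the
\emph{exit distance} $f=\operatorname{dist}(\cdot,V\setminus K)$ of a finite
set $K$, neither truncated nor rescaled. Its support is finite by definition,
so it can be used before anything is known about the geometry. For a square
summable solution $v$, summation by parts gives
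\[
\|fv\|^2\le \frac N2\,\|v\|^2 ,
\]
where $N$ bounds the degree. Hence $f$ has a finite limit, as $K$ grows,
wherever $v\neq0$. Following this limit downhill traces a Cauchy sequence with
no limit, and so the graph is not complete.

The ingredients have precedents. The summation by parts is the classical
ground state identity \cite[Lemma 6.1]{TH}, which we reprove. The cut-off in
\cite{TH} is the exit distance of a ball, truncated at $1$. Functions of the
distance to a boundary are used as multipliers by G.~and I.~Nenciu \cite{NN}
and in \cite{CTT}. The recursion satisfied by $f$ is Bellman's equation for
shortest paths \cite{Be}, and building a path one neighbor at a time recalls
Wojciechowski's argument \cite[Theorem 1.3.1]{Wo}. Our contribution is the
observation that exit distances of arbitrary finite sets do both the analytic
and the geometric work.

Section 2 fixes the notation and recalls the usual criterion for essential
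self-adjointness.

Section 3 contains the proof. It treats Laplacians and Schr\"odinger operators
together, with no unitary transform.

Section 4, which the proof does not need, shows that the same inequality also
handles intrinsic path metrics and non complete graphs.

\section{Preliminaries}

Let $G=(V,E)$ be an infinite, connected, locally finite graph without loops.
We write $x\sim y$ when $\{x,y\}\in E$. Fix a weight $\omega:V\to(0,\infty)$, a
conductance $c:E\to(0,\infty)$ and a potential $W:V\to\mathbb R$. Functions are
real valued, and $C_0(V)$ consists of those with finite support. The norm
$\|\cdot\|$ is always that of the Hilbert space $l^2_\omega(V)$, whose scalar
product is
\[
\langle g,h\rangle=\sum_{x\in V}\omega_x^2\,g(x)h(x).
\]

\begin{defi}
The \emph{weighted graph Laplacian} and the \emph{Schr\"odinger operator} are
\[
(\Delta_{\omega,c}\,g)(x)=\frac1{\omega_x^2}\sum_{y\sim x}
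c_{x,y}\bigl(g(x)-g(y)\bigr),\qquad H=\Delta_{\omega,c}+W .
\]
These formulas make sense for every function $g$ on $V$. As operators in
$l^2_\omega(V)$, both have domain $C_0(V)$.
\end{defi}

\begin{defi}
Set $a_{x,y}=c_{x,y}/(\omega_x\omega_y)$ and give the edge $\{x,y\}$ the length
$p_{x,y}=a_{x,y}^{-1/2}$. The \emph{distance} $\delta_a(x,y)$ is the infimum of
the lengths of the paths from $x$ to $y$. Paths may repeat vertices.
\end{defi}

This is the distance of \cite{TH}. Every vertex $x$ is isolated for it, since
a path leaving $x$ has length at least $\min_{y\sim x}p_{x,y}>0$.

The following criterion is standard \cite[Theorem X.26]{RS}.

\begin{crit}\label{crit}
Suppose that $\langle Hg,g\rangle\ge\|g\|^2$ on $C_0(V)$, and that $v=0$ is the
only solution of $Hv=0$ in $l^2_\omega(V)$. Then $H$ is essentially
self-adjoint.
\end{crit}

\begin{proof}
We have $\langle Hg,v\rangle=\langle g,Hv\rangle$ for $g\in C_0(V)$ and any
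function $v$, the sums being finite. So $H$ is symmetric with dense range.
Since $\|Hg\|\ge\|g\|$, its closure has a bounded symmetric inverse defined
everywhere, and is therefore self-adjoint.
\end{proof}

\section{Metrically complete graphs}

\begin{theo}\label{schr}
Suppose that every vertex has at most $N$ neighbors, that $(V,\delta_a)$ is
complete, and that $\langle Hg,g\rangle\ge k\|g\|^2$ on $C_0(V)$ for some
$k\in\mathbb R$. Then $H$ is essentially self-adjoint.
\end{theo}

\begin{proof}
Adding a constant to $W$, we may take $k=1$. Let $v\in l^2_\omega(V)$ satisfy
$Hv=0$. By Criterion \ref{crit}, it is enough to show that $v=0$. Choose any
finite sets $K_1\subset K_2\subset\cdots$ with union $V$, and put
\[
f_n(x)=\delta_a(x,V\setminus K_n).
\]
Each $f_n$ vanishes outside $K_n$, and the sequence $(f_n)$ increases to a
function $D:V\to[0,\infty]$.

\medskip\noindent\emph{First step: $D$ is finite wherever $v\ne0$.}
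Write $f=f_n$. Since $H(fv)=H(fv)-fHv$, we have
\[
\omega_x^2\,H(fv)(x)=\sum_{y\sim x}c_{x,y}\,v(y)\bigl(f(x)-f(y)\bigr).
\]
Multiply by $f(x)v(x)$, sum over $x$, and group the two terms of each edge:
\begin{equation}\label{parts}
\langle H(fv),fv\rangle
=\sum_{\{x,y\}\in E}c_{x,y}\,v(x)v(y)\bigl(f(x)-f(y)\bigr)^2 .
\end{equation}
By the triangle inequality,
$c_{x,y}(f(x)-f(y))^2\le c_{x,y}\,p_{x,y}^2=\omega_x\omega_y$. Hence
\begin{equation}\label{bound}
\|f_nv\|^2\le\sum_{\{x,y\}\in E}\omega_x|v(x)|\,\omega_y|v(y)|
\le\frac N2\,\|v\|^2 ,
\end{equation}
where we used $2st\le s^2+t^2$. The bound does not depend on $n$, which proves
the claim.

\medskip\noindent\emph{Second step: $D$ is nowhere finite.}
A path from $x\in K_n$ to $V\setminus K_n$ begins with an edge, so
$f_n(x)=\min_{y\sim x}(p_{x,y}+f_n(y))$. The minimum is over a finite set, and
letting $n\to\infty$ gives
\begin{equation}\label{bellman}
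D(x)=\min_{y\sim x}\bigl(p_{x,y}+D(y)\bigr)\qquad(x\in V).
\end{equation}
Suppose that $D(x_0)<\infty$. For $j\ge0$, let $x_{j+1}$ be a neighbor of $x_j$
that attains the minimum. Then $p_{x_j,x_{j+1}}=D(x_j)-D(x_{j+1})$, so these
lengths have sum at most $D(x_0)$, and $(x_j)$ is a Cauchy sequence. It cannot
converge, because vertices are isolated and $x_{j+1}\ne x_j$. This contradicts
completeness.

\medskip\noindent
The two steps together give $v=0$.
\end{proof}

The case $\omega\equiv1$, where $c=a$, is Theorem 6.1 of \cite{TH}. The case
$W=0$ is Theorem 6.2 of \cite{TH}:

\begin{theo}\label{lap}
If $G$ has bounded degree and $(V,\delta_a)$ is complete, then
$\Delta_{\omega,c}$ is essentially self-adjoint on $C_0(V)$.
\end{theo}

\begin{proof}
Theorem \ref{schr} applies with $k=0$, since for $g\in C_0(V)$
\[
\langle\Delta_{\omega,c}\,g,g\rangle
=\sum_{\{x,y\}\in E}c_{x,y}\bigl(g(x)-g(y)\bigr)^2\ge0 .\qedhere
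\]
\end{proof}

\begin{rem}
The equality $D\equiv\infty$ says that every ball lies in some $K_n$. Thus the
second step reproves the finiteness of balls. In \cite[Appendix A]{HKMW} and
\cite{KM} this is done by extracting a limit path from an infinite family of
paths. Here it comes from exchanging a monotone limit with a finite minimum,
for the functions already used in the first step.
\end{rem}

\begin{rem}\label{boundary}
If the graph is not complete, $D(x)$ is the distance from $x$ to the Cauchy
boundary, that is, to the set of points added by completion. Indeed, a Cauchy
sequence without limit eventually leaves each $K_n$, so $D(x)$ is at most this
distance. Conversely, the path of the second step tends to a boundary point
within distance $D(x)$ of $x$.
\end{rem}

\section{Other metrics and non complete graphs}

We now drop the degree bound and completeness. Let $p:E\to(0,\infty)$ be any
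edge lengths and let $d$ be their path distance. Define $f_n$ and $D$ as above,
with $d$ in place of $\delta_a$. Formulas \eqref{parts} and \eqref{bellman} and
Remark \ref{boundary} remain valid, as they use only local finiteness. By
\eqref{bellman} and connectedness, $D$ is positive, and is finite either
everywhere or nowhere. We set $1/\infty=0$.

\begin{theo}\label{ext}
Suppose that there are constants $C>0$ and $k\in\mathbb R$ such that
\begin{align}
\sum_{\{x,y\}\in E}c_{x,y}\,d(x,y)^2\,|g(x)g(y)|&\le C\|g\|^2
&&\text{for } g\in l^2_\omega(V),\label{adapted}\\
\langle Hg,g\rangle&\ge C\|g/D\|^2+k\|g\|^2
&&\text{for } g\in C_0(V).\label{hardy}
\end{align}
Then $H$ is essentially self-adjoint.
\end{theo}

\begin{proof}
Again take $k=1$, and let $v\in l^2_\omega(V)$ satisfy $Hv=0$. From
\eqref{hardy}, \eqref{parts} and \eqref{adapted} we get
\[
C\|f_nv/D\|^2+\|f_nv\|^2\le C\|v\|^2 .
\]
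If $D\equiv\infty$, this forces $v=0$ as before. Otherwise, monotone
convergence gives $C\|v\|^2+\|Dv\|^2\le C\|v\|^2$, and again $v=0$.
\end{proof}

\begin{rem}
If $d$ is intrinsic, meaning that
$\sum_{y\sim x}c_{x,y}\,d(x,y)^2\le\omega_x^2$ for all $x$, then
\eqref{adapted} holds with $C=1/2$. If $d$ is also complete, \eqref{hardy} only
asks that $H$ be bounded from below. This recovers essential self-adjointness
for complete intrinsic path metrics on locally finite graphs, known from
\cite{HKMW,GKS,KMN}.
\end{rem}

\begin{rem}
If the degree is at most $N$ and
$p_{x,y}=\min(\omega_x,\omega_y)/\sqrt{c_{x,y}}$, then \eqref{adapted} holds with
$C=N/2$. So $H$ is essentially self-adjoint whenever $W-N/(2D^2)$ is bounded
from below. This is Theorem 4.2 of Colin de Verdi\`ere, Torki-Hamza and Truc
\cite{CTT}, without their regularity hypothesis on the graph. They use that
hypothesis to give their cut-off functions finite support, which exit
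distances have automatically.
\end{rem}

\end{document}
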